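# Open-end change point monitoring without mixing rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open-end monitoring schemes for time series are usually justified by strong approximations or maximal inequalities, which rest on quantitative assumptions about moments and dependence. We construct a scheme, applicable to any estimator of a multivariate parameter, that has asymptotic level $\alpha$ for *every* stationary absolutely regular series. It needs no mixing rate, no moments, no limit theorem and no long-run variance estimate. If the estimator satisfies an ordinary central limit theorem, late changes are detected down to the optimal boundary for independent Gaussian data, up to a factor arbitrarily close to one. We also determine the limits of this result. Under strong mixing no scheme attains even the order of that boundary, and no scheme valid for all absolutely regular series has a delay sublinear in the change time. Finally, we show that under strong mixing the closed-end assumptions already imply the classical open-end limit theorem.

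MSC classification: 62L10, 62G10, 62M10, 60G10

Keywords and phrases: change point analysis, open-end procedures, absolute regularity, detection boundary

## 1 Introduction

A model fitted to a time series remains useful only while its parameters are stable. Retrospective change point analysis examines stability in a completed sample, and sequential analysis does so while the data arrive. In the sequential framework of Chu et al. (1996), the first $m$ observations are known to be stable, and the probability of a false alarm is controlled as $m\to\infty$. A *closed-end* scheme stops at a fixed multiple of $m$. An *open-end* scheme must keep its level over an infinite horizon.

We consider a multivariate time series $\{X_t\}$ and a parameter in $\mathbb R^p$. The null hypothesis is
$$H_0:\ \{X_t\}\text{ is strictly stationary}. \tag{1.1}$$
The alternative is that, for an unknown $n\ge m$,
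$$H_1:\ \text{the parameter equals }\theta^{(1)}\text{ up to time }n\text{ and }\theta^{(2)}=\theta^{(1)}+\delta\text{ afterwards},\quad \delta\neq0. \tag{1.2}$$

Building on Horváth et al. (2004) and Dette and Gösmann (2020), Gösmann, Kley and Dette (2021) proposed an open-end scheme for a general parameter, which is consistent if $m|\delta|^2\to\infty$. Its level rests on a uniform Gaussian approximation, an almost sure linearization of the estimator and a consistent long-run variance estimate. These authors note that a functional central limit theorem (FCLT) appears insufficient in the open-end case. They ask for weaker assumptions and for a remedy to the sensitivity to the variance estimate.

Subsequent work has mainly improved power and delay [see Aue and Kirch (2024) for a review].

- Holmes and Kojadinovic (2021) use tighter boundaries under a strong approximation, and expect an iterated logarithm boundary to be possible.
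- Yu et al. (2023) obtain logarithmic delays for independent sub-Gaussian data.
- Bastian and Kutta (2025) obtain such delays under dependence, and detect late mean changes with $n|\delta|^2\gg\log(n/m)$. For dependent data they assume sub-Gaussian partial sums and a Gaussian coupling with polynomial rate.
- Boniece et al. (2026) treat distributional changes under summable dependence coefficients.

In other directions, Kirch and Weber (2018) work with Hájek–Rényi inequalities, and Chan et al. (2021) and Zhang et al. (2026) avoid variance estimation by self-normalization.

All these open-end results assume some quantitative control of the dependence. This seems natural, since infinitely many approximation errors have to be summed. Our main result is that such control is needed neither for the level nor for the optimal sensitivity. Put
$$\Lambda=\log\big(e+\log(n/m)\big).$$
For every $\varepsilon>0$ we construct a scheme with asymptotic level $\alpha$ for all absolutely regular series and all estimators. If the estimator is asymptotically normal with covariance $\Sigma$, a late change is detected by time $n+d$ whenever
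$$d\ge\varepsilon n\qquad\text{and}\qquad \frac{nd}{n+d}\,\delta^\top\Sigma^{-1}\delta\ \ge\ (2+\varepsilon)\Lambda. \tag{1.3}$$
We then show that the constant 2 cannot be lowered, that absolute regularity cannot be replaced by strong mixing, and that the restriction $d\ge\varepsilon n$ cannot be removed.

The scheme combines familiar devices: estimators on blocks [see Ibragimov and Müller (2010) or Canay et al. (2017)], a rank CUSUM [see Pettitt (1979)], and geometrically spaced inspections with summable levels [see Darling and Robbins (1967)]. The difficulty is its validity when the coupling errors are not summable. For this we adapt an idea from the splitting-set argument of Marton and Shields (1994), who use the ergodic theorem to find many times at which the past has little influence on the future.

Section 2 introduces the scheme and states its level and power. Section 3 contains the three converse results and treats the question about the FCLT. Examples follow in Section 4, and Section 5 concludes. All proofs are in the appendix.

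## 2 Asymptotic properties

Let $\hat\theta_i^j\in\mathbb R^p$ be computed from $X_i,\dots,X_j$ by any measurable rule that depends only on the sample size. We write $|v|$ for the Euclidean norm and $\|v\|_A^2=v^\top Av$. For a stationary series let $\mathcal F_c=\sigma(X_t:t\le c)$, $\mathcal G_c=\sigma(X_t:t>c)$ and
$$\alpha_X(g)=\sup_{A\in\mathcal F_0,\,B\in\mathcal G_g}|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|,\qquad \beta_X(g)=\mathbb E\sup_{B\in\mathcal G_g}|\mathbb P(B\mid\mathcal F_0)-\mathbb P(B)|.$$
The series is *strongly mixing* if $\alpha_X(g)\to0$ and *absolutely regular* if $\beta_X(g)\to0$. A *scheme* is a sequence $(\tau_m)$ of possibly randomized stopping times.

Fix $\alpha\in(0,1)$ and an integer $Q\ge2$. For $j\ge1$ define
$$N_j=\lceil m(1+1/Q)^j\rceil,\quad k_j=\lceil\log(j+1)\rceil,\quad K_j=Qk_j,\quad \ell_j=\lfloor N_j/K_j\rfloor,\quad g_j=\lfloor\ell_j/Q\rfloor .$$
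At time $N_j$ we cut the sample into $K_j$ blocks, omit the first $g_j$ observations of each, and compute
$$Y_{j,i}=\hat\theta_{(i-1)\ell_j+g_j+1}^{\,i\ell_j},\qquad i=1,\dots,K_j .$$
Let $V_j=\{z/|z|: z\in\mathbb Z^p,\ 0<\|z\|_\infty\le k_j\}$. For $v\in V_j$, rank the numbers $v^\top Y_{j,i}$, breaking ties by independent uniform variables. Give the $k_j$ smallest the label 1, the next $k_j$ the label 2, and so on up to $Q$. Denote the label of block $i$ by $L_i$.

With $Z_{1:K}\le\dots\le Z_{K:K}$ denoting standard normal order statistics, define
$$a_j(r)=\frac1{k_j}\sum_{i=(r-1)k_j+1}^{rk_j}\mathbb E Z_{i:K_j},\qquad T_j(v)=\max_{1\le s<K_j}\sqrt{\frac{K_j}{s(K_j-s)}}\sum_{i=s+1}^{K_j}a_j(L_i).$$
Put $\alpha_j=\alpha j^{-1-1/Q}/(Q+1)$, so that $\sum_j\alpha_j\le\alpha$. Let $c_j$ be the smallest number that $T_j(v)$ exceeds with probability at most $\alpha_j/|V_j|$ when the labels are permuted uniformly at random. This number does not depend on the data. The scheme is
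$$\hat\tau_m=\inf\Big\{N_j:\ \max_{v\in V_j}T_j(v)>c_j\Big\}. \tag{2.1}$$

**Theorem 2.1** *There is a constant $C$, depending only on $Q$, such that for every stationary series, every estimator and all $m\ge C$,*
$$\mathbb P(\hat\tau_m<\infty)\le\alpha+C\,\beta_X(\lfloor m/C\rfloor)^{1/(4Q)}. \tag{2.2}$$
*In particular, $\limsup_{m\to\infty}\mathbb P(\hat\tau_m<\infty)\le\alpha$ for every stationary absolutely regular series.*

**Remark 2.2** The usual coupling of blocks gives the error $\sum_jK_j\beta_X(g_j)$, which can be infinite for every $m$. In (2.2) a single mixing coefficient controls the whole horizon. The error is exponentially small in $m$ under geometric mixing, and it is eventually zero for finitely dependent data.

Under the alternative we use the following model.

**Assumption 2.3** For some $n=n_m\ge m$ we have $X_t=X_t^{(1)}$ for $t\le n$ and $X_t=X_t^{(2)}$ for $t>n$. The series $X^{(1)}$ and $X^{(2)}$ are stationary, have an arbitrary joint law and may depend on $m$. Their parameters $\theta^{(1)}$ and $\theta^{(2)}$ differ by $\delta=\delta_m\ne0$.

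Write $\hat\theta_b^{(r)}$ for the estimator computed from $b$ consecutive values of $X^{(r)}$. If $d=\infty$, we read $nd/(n+d)$ as $n$ and $\{\tau\le n+d\}$ as $\{\tau<\infty\}$.

**Theorem 2.4** *For each $\varepsilon\in(0,1)$ there is $Q_0=Q_0(\varepsilon,\alpha,p)$ such that the following holds for $Q\ge Q_0$ under Assumption 2.3. The conditions on $\hat\theta^{(r)}_b$ are required for $r=1,2$ and all integer sequences $b=b_m\asymp n/\Lambda$.*

*(i) If $\hat\theta_b^{(r)}-\theta^{(r)}=o_{\mathbb P}(|\delta|)$, then $\mathbb P(\hat\tau_m\le(1+\varepsilon)n)\to1$.*

*(ii) Suppose that $n/m\to\infty$, that $\sup_m\alpha_{X^{(r)}}(g)\to0$ as $g\to\infty$, and that $\sqrt b\,(\hat\theta_b^{(r)}-\theta^{(r)})$ converges weakly to $\mathcal N(0,\Sigma)$ with $\Sigma$ non-singular. If $d=d_m\le\infty$ satisfies (1.3), then*
$$\mathbb P(\hat\tau_m\le n+d)\to1.$$

**Remark 2.5** For a $\sqrt b$-consistent estimator, part (i) gives consistency whenever $n|\delta|^2/\Lambda\to\infty$, for early and late changes alike. This follows from the condition $m|\delta|^2\to\infty$ of Gösmann et al. (2021), and for late changes it replaces the logarithm of Bastian and Kutta (2025) by an iterated logarithm. The probability of an alarm up to time $n$ is bounded by (2.2), applied to $X^{(1)}$.

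## 3 Limits of monitoring without rates

The constant in (1.3) is optimal even for independent Gaussian data. This is the sequential counterpart of a known retrospective phenomenon [see Verzelen et al. (2023)], and we include it as a benchmark.

**Theorem 3.1** *Let the $X_t$ be independent and $\mathcal N(\theta_t,\Sigma)$ with known non-singular $\Sigma$. Suppose that $\limsup_m\mathbb P(\tau_m<\infty)\le\alpha$ when $\theta_t\equiv0$. For all $\varepsilon\in(0,1)$ and $\lambda\in(0,\infty]$ there are alternatives with $n/m\to\infty$ such that, for $d=\lfloor\lambda n\rfloor$,*
$$\frac{nd}{n+d}\|\delta\|_{\Sigma^{-1}}^2=(2-\varepsilon)\Lambda\qquad\text{and}\qquad\limsup_{m\to\infty}\mathbb P(\tau_m\le n+d)\le\alpha .$$

The next result separates the two mixing conditions. It applies even if the law of the noise is known.

**Theorem 3.2** *Let $\psi\ge1$ be non-decreasing with $\psi(x)=(\log x)^{o(1)}$. There is a centered, stationary, strongly mixing series $\{\xi_t\}$ with $N^{-1}\operatorname{Var}(\sum_{t=1}^N\xi_t)\to1$, which satisfies the central limit theorem and has the following property. For every scheme there are $n=n_m$ and $\delta=\delta_m$ with $n/m\to\infty$ and $n\delta^2\ge\psi(n)$ such that*
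$$\mathbb P_1(\tau_m\le2n)\le\mathbb P_0(\tau_m<\infty)+m^{-1/2}.$$
*Here $X_t=\xi_t$ under $\mathbb P_0$ and $X_t=\xi_t+\delta I\{t>n\}$ under $\mathbb P_1$.*

Under strong mixing alone, therefore, no power of $\log\log n$ can take the place of $(2+\varepsilon)\Lambda$ in (1.3).

We turn to the delay. Consider data $X_t=\xi_t+I\{t>n_m\}$, where $\xi$ is stationary, centered, bounded and finitely dependent with long-run variance 1. Call a scheme *fast* if $\mathbb P(\tau_m\le(1+\varepsilon)n_m)\to1$ for all such $\xi$, all sequences $n_m\ge m^2$ and all $\varepsilon>0$.

**Theorem 3.3** *For every fast scheme there is a centered, stationary, absolutely regular series with moments of all orders, such that $N^{-1/2}\sum_{t=1}^NX_t$ converges weakly to $\mathcal N(0,1)$ and*
$$\limsup_{m\to\infty}\mathbb P(\tau_m<\infty)=1 .$$

Hence no single scheme that is valid for all absolutely regular series can satisfy Theorem 2.4 for all $\varepsilon$. Logarithmic delays necessarily require more than absolute regularity and a central limit theorem.

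Theorem 3.3 also applies to the detector of Gösmann et al. (2021),
$$\hat E_m(k)=m^{-1/2}\max_{0\le j<k}(k-j)\big\|\hat\theta_1^{m+j}-\hat\theta_{m+j+1}^{m+k}\big\|_{\hat\Sigma_m^{-1}} .$$
Indeed, take sample means, $w(t)=1/(1+t)$, $m+k=\lfloor(1+\varepsilon)n\rfloor$ and $j=n-m$. Then $w(k/m)\hat E_m(k)$ is at least of order $\sqrt m$, so this scheme is fast. Our last result shows that the *functional* central limit theorem restores its validity, again without a mixing rate.

**Theorem 3.4** *Let $\{X_t\}$ be stationary and strongly mixing, and write*
$$\hat\theta_i^j-\theta=\frac1{j-i+1}\sum_{t=i}^j\mathcal{IF}(X_t)+R_{i,j}.$$
*Assume that $N^{-1/2}\sum_{t=1}^{\lfloor Ns\rfloor}\mathcal{IF}(X_t)$ converges weakly in $D[0,1]$ to $\Sigma^{1/2}W(s)$, where $W$ is a standard Brownian motion and $\Sigma$ is non-singular. Assume also that $\max_{1\le i\le j\le N}(j-i+1)|R_{i,j}|=o_{\mathbb P}(\sqrt N)$ and that $\hat\Sigma_m\to\Sigma$ in probability. Then, for every continuous $w\ge0$ with $\sup_t(1+t)w(t)<\infty$,*
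$$\sup_{k\ge1}w(k/m)\hat E_m(k)\overset{\mathcal D}{\Longrightarrow}\sup_{0\le s\le t<\infty}(1+t)w(t)\Big|W\Big(\frac s{1+s}\Big)-W\Big(\frac t{1+t}\Big)\Big| .$$

This is the limit in Theorem 2.7 of Gösmann et al. (2021). No strong approximation or Hájek–Rényi inequality is assumed, and the remainders only have to be negligible in probability.

## 4 Some specific change point problems

### 4.1 Changes in the mean

Let $X_t=\mu_t+e_t$ with stationary, absolutely regular errors, and use sample means. The errors may be any function of a stationary aperiodic Harris recurrent Markov chain [see Bradley (2005), Section 3]. Theorem 2.1 needs no further condition.

If the errors are integrable and centered, the ergodic theorem and Theorem 2.4(i) show that every fixed change is detected, wherever it occurs. If their sample mean is $\mathcal O_{\mathbb P}(b^{-H})$ for some $H>0$, detection holds when $|\delta|(n/\Lambda)^H\to\infty$. This includes heavy-tailed errors, and $H$ need not be known. If the central limit theorem holds, the boundary (1.3) applies.

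### 4.2 Changes in linear models

Let $y_t=P_t^\top\theta_t+e_t$, where $(P_t,e_t)$ is stationary and absolutely regular, and use least squares on each block. The level again holds without further conditions.

Suppose that $\mathbb E P_1P_1^\top$ is finite and non-singular, and that $b^{-1/2}\sum_{t=1}^bP_te_t$ has a centered, non-degenerate normal limit. Whenever the design is non-singular, the estimation error does not depend on the regression parameter. Hence the conditions of Theorem 2.4(ii) on the estimator and the dependence hold for every sequence $\delta_m$. Predictors and errors need not be independent.

## 5 Conclusion and outlook

For absolutely regular series, ignorance of the strength of the dependence costs arbitrarily little in sensitivity to late changes, but it forces a delay proportional to the change time. For strongly mixing series, sensitivity is lost as well.

We have not optimized the constants $C$ and $Q_0$ or studied the scheme by simulation. Its Bonferroni calibration is conservative, so a sharper calibration would be useful in practice. It also remains open whether one scheme can attain the constant 2 exactly for a fixed ratio $d/n$.

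## A Proofs of the results in Section 2

The essential point of the first lemma is that one event $\Omega$ serves for all block lengths and all numbers of blocks.

**Lemma A.1 (Decoupling at all scales)** *Let $X$ be stationary, $\kappa,\rho\in(0,1)$ and $g\in\mathbb N$. There is an event $\Omega$ with $\mathbb P(\Omega^c)\le C(\kappa,\rho)\beta_X(g)$ and the following property. For positive integers $K,\ell,g'$ with $g+\kappa\ell\le g'<\ell$, put $B_i=(X_{(i-1)\ell+g'+1},\dots,X_{i\ell})$. On an extended probability space there are i.i.d. copies $B_1^*,\dots,B_K^*$ of $B_1$ with*
$$\mathbb P\big(\Omega\cap\{\#\{i\le K:B_i\ne B_i^*\}>2\rho K\}\big)\le e^{-K}. \tag{A.1}$$
*There is also a family of i.i.d. copies with*
$$\mathbb P(B_i\ne B_i^*\text{ for some }i\le K)\le K\beta_X(g). \tag{A.2}$$

*Proof.* Let $D_c$ be the total variation distance between the conditional law of $(X_t)_{t>c+g}$ given $\mathcal F_c$ and its unconditional law. The sequence $(D_c)$ is stationary and adapted, and $\mathbb ED_c=\beta_X(g)$. Put $\gamma=(2e)^{-1/\rho}$. Call $c$ *good* if $D_c\le\gamma$ and *bad* otherwise, and define
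$$\Omega=\big\{\#\{0\le c<N:\ c\text{ is bad}\}\le\kappa\rho N\text{ for all }N\ge1\big\}.$$
The maximal ergodic inequality states that $\mathbb P(\sup_NN^{-1}\sum_{c=0}^{N-1}f_c>x)\le\mathbb Ef_0/x$ for stationary $f_c\ge0$. With Markov's inequality it gives $\mathbb P(\Omega^c)\le\beta_X(g)/(\gamma\kappa\rho)$.

The sets $W_i=\{(i-1)\ell,\dots,(i-1)\ell+g'-g\}$, $i\le K$, are disjoint subsets of $[0,K\ell)$ with more than $\kappa\ell$ elements each. Call $i$ *open* if $W_i$ contains a good time. On $\Omega$, at most $\rho K$ indices are not open. Let $\sigma_i$ be the first good time in $W_i$, or the last element of $W_i$ if there is none. This is a stopping time, and $B_i$ involves only observations after time $\sigma_i+g$.

Take i.i.d. uniform variables $U_i$ independent of $X$, and set $\mathcal H_i=\mathcal F_{\sigma_i}\vee\sigma(U_1,\dots,U_{i-1})$. If $i$ is open, the conditional law of $B_i$ given $\mathcal H_i$ is within total variation $\gamma$ of the law $\mu$ of $B_1$. Conditionally on $\mathcal H_i$, use $U_i$ to couple $B_i$ maximally with a variable $B_i^*$ of law $\mu$. All earlier blocks and their copies are $\mathcal H_i$-measurable, so the $B_i^*$ are i.i.d.

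The indicator $I_i$ of $\{i\text{ open},\,B_i\ne B_i^*\}$ is $\mathcal H_{i+1}$-measurable and satisfies $\mathbb E[I_i\mid\mathcal H_i]\le\gamma$. Thus $\mathbb P(I_i=1\text{ for all }i\in S)\le\gamma^{|S|}$ for every set $S$, and
$$\mathbb P\Big(\sum_iI_i>\rho K\Big)\le2^K\gamma^{\rho K}=e^{-K}.$$
This proves (A.1). The same construction with $\sigma_i=(i-1)\ell$ is the coupling of Berbee (1979) and gives (A.2). $\square$

**Proof of Theorem 2.1.** Put $\kappa=1/(4Q)$, $g=\lfloor\kappa\min_j\ell_j\rfloor$ and $\beta=\beta_X(g)$. Since $\inf_j(1+1/Q)^j/K_j>0$, we have $g\ge\lfloor m/C\rfloor\ge1$ for a suitable $C$ and $m\ge C$. Moreover $g+\kappa\ell_j\le\ell_j/(2Q)\le g_j$, so Lemma A.1 applies at every stage.

Fix $j$ and $v\in V_j$. Let $L^*$ be the label vector computed from the i.i.d. copies with the same tie-breakers. It is uniformly distributed over all arrangements of the labels. By (A.2), stage $j$ rejects with probability at most $\alpha_j+K_j\beta$. We use this bound for small $j$.

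For large $j$ we use (A.1). Replacing one block changes at most $Q$ labels: its own and one at each of the $Q-1$ boundaries between groups. So if at most $2\rho K_j$ blocks are replaced, $L$ and $L^*$ have Hamming distance at most $uK_j$, where $u=2\rho Q$.

For $u\le1/2$, a Hamming ball of this radius in $\{1,\dots,Q\}^{K_j}$ has at most $\exp(K_j[\mathsf h(u)+u\log Q])$ points, where $\mathsf h$ is the binary entropy. Choose $\rho=\rho(Q)$ so small that $u\le1/2$ and the bracket is at most $1/(2Q^2)$. The ball then has at most $e^{k_j/(2Q)}\le2j^{1/(2Q)}$ points.

Since $L^*$ is uniform, it lies within distance $uK_j$ of the rejection region with probability at most $2j^{1/(2Q)}\alpha_j/|V_j|$. Summing over $v$ gives
$$\mathbb P(\Omega\cap\{\text{stage }j\text{ rejects}\})\le2j^{1/(2Q)}\alpha_j+e^{-K_j}\le2j^{-1-1/(2Q)} .$$
Consequently, for every $J\ge1$,
$$\mathbb P(\hat\tau_m<\infty)\le\alpha+JK_J\beta+C(\kappa,\rho)\beta+4QJ^{-1/(2Q)} .$$
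Take $J=\lceil\beta^{-1/2}\rceil$, or let $J\to\infty$ if $\beta=0$. $\square$

**Lemma A.2 (Critical values)** *We have $\sum_ia_j(L_i)=0$, $\sum_ia_j(L_i)^2\le K_j$ and $c_j\le x_j:=(2\log(K_j|V_j|/\alpha_j))^{1/2}$. Moreover,*
$$\sup_j\frac{x_j^2}{K_j}\le C(\alpha,p)\frac{\log Q}Q,\qquad\lim_{j\to\infty}\frac{x_j^2}{K_j}=\frac{2+2/Q}Q. \tag{A.3}$$

*Proof.* Write $K=K_j$ and generate the labels by ranking i.i.d. standard normal variables $Z_1,\dots,Z_K$. Then $a_j(L_i)=\mathbb E[Z_i\mid L]$. The first two claims follow, because both sums are deterministic.

Let $e_i=I\{i>s\}-(K-s)/K$, so that $\sum_ie_i^2=s(K-s)/K$. Then $\sum_{i>s}a_j(L_i)=\mathbb E[\sum_ie_iZ_i\mid L]$. By Jensen's inequality, each term in the maximum defining $T_j$ has moment generating function at most $e^{\lambda^2/2}$. Hence $\mathbb P(T_j>x)\le Ke^{-x^2/2}$, and $c_j\le x_j$. Finally, (A.3) follows from $|V_j|\le(2k_j+1)^p$. $\square$

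**Proof of Theorem 2.4.** In each part we exhibit one stage $j$ that rejects with probability tending to one. We write $K=K_j$, $b=\ell_j-g_j$ and $s=\lfloor n/\ell_j\rfloor$. Blocks $1,\dots,s$ precede the change, and blocks $s+2,\dots,K$ follow it. In both parts $N_j\asymp n$, so $k_j\asymp\Lambda$ and $b\asymp n/\Lambda\to\infty$.

*Part (i).* Let $j$ be maximal with $N_j\le(1+\varepsilon)n$. For large $Q$, and then large $m$, we have $N_j\ge(1+\varepsilon/2)n$ and $\min(s,K-s)\ge\varepsilon K/4$. Choose a signed coordinate vector $v\in V_j$ with $v^\top\delta\ge|\delta|/\sqrt p$.

Call block $i$ *misplaced* if $i=s+1$, or if $v^\top Y_{j,i}$ differs from the corresponding $v^\top\theta^{(r)}$ by at least $v^\top\delta/2$. The expected number of misplaced blocks other than $s+1$ is $o(K)$. So with probability tending to one there are at most $2K/Q$ misplaced blocks.

Let $S$ be the set of indices with the $K-s$ highest ranks. Pair the indices $i\le s$ in $S$ with the indices $i>s$ outside $S$. Each pair contains a misplaced block, so the symmetric difference of $S$ and $\{s+1,\dots,K\}$ has at most $4K/Q$ elements. Let $A(u)$ be the sum of the $u$ largest scores. The Cauchy–Schwarz inequality and Lemma A.2 give
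$$\sum_{i>s}a_j(L_i)\ge A(K-s)-2K/\sqrt Q .$$

For $u=\lfloor Q/2\rfloor k_j\in[K/3,K/2]$, the number $A(u)$ is the expected sum of the $u$ largest of $K$ standard normal variables. Taking the maximum in each of $u$ disjoint pairs shows that $A(u)\ge u\,\mathbb E\max(Z_1,Z_2)\ge K/6$. Since $A$ is concave with $A(0)=A(K)=0$, we obtain $A(K-s)\ge\varepsilon K/24$. Therefore
$$T_j(v)\ge2\sqrt K\big(\varepsilon/24-2/\sqrt Q\big).$$
By the first bound in (A.3), this exceeds $c_j$ for large $Q$.

*Part (ii), choice of stage and direction.* Replace $d$ by $\min(d,6n/\varepsilon)$. Then (1.3) still holds with $2+\varepsilon/2$ in place of $2+\varepsilon$. Let $j$ be maximal with $N_j\le n+d$. We have $j\to\infty$, $k_j\sim\Lambda$ and $b\sim(1-1/Q)N_j/(Q\Lambda)$.

Passing to subsequences, we may assume that $n/N_j\to\pi$, and hence $s/K\to\pi$. For large $Q$, the number $\pi$ lies in a compact interval $I_\varepsilon\subset(0,1)$ that depends only on $\varepsilon$. Furthermore,
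$$N_j\pi(1-\pi)\ge\Big(1-\frac2{\varepsilon Q}-o(1)\Big)\frac{nd}{n+d}.$$
The sets $V_j$ become dense in the sphere, so we can choose $v=v_m\in V_j$ at distance $o(1)$ from the direction of $\Sigma^{-1}\delta$. Define
$$\xi_i=\frac{\sqrt b\,v^\top(Y_{j,i}-\theta^{(1)})}{\|v\|_\Sigma},\qquad h_m=\frac{\sqrt b\,v^\top\delta}{\|v\|_\Sigma}\sim\sqrt b\,\|\delta\|_{\Sigma^{-1}},\qquad h=\Big(\frac{2+\varepsilon/3}{Q\pi(1-\pi)}\Big)^{1/2}.$$
For large $Q$ the preceding estimates give $\liminf h_m>h$. Subtract $h_m-h$ from all $\xi_i$ with $i>s$. This cannot increase $\sum_{i>s}a_j(L_i)$. Afterwards the pre-change variables are asymptotically $\mathcal N(0,1)$, and the post-change variables are asymptotically $\mathcal N(h,1)$.

*Part (ii), limit of the rank sum.* Indicators of events in different blocks of the same regime have covariance at most $\alpha_{X^{(r)}}(g_j)\to0$. Since $K\to\infty$, the two empirical distribution functions converge in probability to $\Phi$ and $\Phi(\cdot-h)$. The pooled one converges to $H=\pi\Phi+(1-\pi)\Phi(\cdot-h)$.

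Let $J_Q$ be obtained by averaging $\Phi^{-1}$ over each interval $((r-1)/Q,r/Q]$. The empirical normal quantile function converges to $\Phi^{-1}$ in expected $L^1$ distance, so $a_j(r)$ converges to the $r$th value of $J_Q$. With $\varphi=\Phi'$ it follows that, in probability,
$$\frac1K\sum_{i>s}a_j(L_i)\to(1-\pi)\int J_Q(H(y))\varphi(y-h)\,dy=\pi(1-\pi)h\,\mathcal I_Q,$$
where
$$\mathcal I_Q=\int_0^1J_Q(u)\,G(H^{-1}(u))\,du,\qquad G(y)=\frac{\varphi(y-h)-\varphi(y)}{h\,H'(y)}.$$
The equality uses $\int J_Q(H)\,dH=0$.

Now let $Q\to\infty$, so that $h\to0$. Then $G(y)\to y$ locally uniformly, and
$$|G(y)|\le\frac{|y|+h}{\min(\pi,1-\pi)},\qquad|H^{-1}-\Phi^{-1}|\le h.$$
Hence $G\circ H^{-1}\to\Phi^{-1}$ in $L^2(0,1)$, uniformly in $\pi\in I_\varepsilon$. Also $J_Q\to\Phi^{-1}$ in $L^2(0,1)$, so $\mathcal I_Q\to1$ uniformly. For fixed $Q$ we have shown that
$$T_j(v)/\sqrt K\ge\mathcal I_Q\sqrt{(2+\varepsilon/3)/Q}-o_{\mathbb P}(1).$$
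For large $Q$, the constant on the right exceeds $\lim_jx_j/\sqrt{K_j}$ by (A.3). $\square$

## B Proofs of the results in Section 3

We use the following facts on countably many independent pairs of $\sigma$-fields [see Bradley (2005), Theorem 5.1]. The $\alpha$- and $\beta$-coefficients of the joined pair are at most the sums of the individual coefficients. Its maximal correlation, which bounds its $\alpha$-coefficient, is the supremum of the individual maximal correlations.

We also use that shifting a standard Gaussian sequence by $\mu$ changes its law by at most $\|\mu\|_2$ in total variation.

**Proof of Theorem 3.1.** Whiten the data and change only the first coordinate. For $i=1,\dots,m$ let $n_i=m^{i+1}$ and $d_i=\lfloor\lambda n_i\rfloor$, and determine $\delta_i>0$ by the equation in the theorem. Let the mean sequence $\mu_i$ equal $-\delta_id_i/(n_i+d_i)$ up to time $n_i$, then $\delta_in_i/(n_i+d_i)$ up to time $e_i=n_i+d_i$, and zero afterwards. If $\lambda=\infty$, let it equal $-\delta_i$ up to $e_i=n_i$ and zero afterwards. Up to time $n_i+d_i$ this is an alternative of the required form, and uniformly in $i$,
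$$\|\mu_i\|_2^2\le(2-\varepsilon+o(1))\log m.$$

Let $\tilde\mu_i$ be the restriction of $\mu_i$ to $(e_{i-1},e_i]$, where $e_0=0$. Then $\|\mu_i-\tilde\mu_i\|_2^2=\mathcal O(m^{-1}\log m)$, so we may replace $\mu_i$ by $\tilde\mu_i$. Under the null, the corresponding likelihood ratios $\mathcal L_i$ are independent with mean one.

Put $r=1+\varepsilon/2$. The inequality of von Bahr and Esseen (1965), $\mathbb E|\sum\zeta_i|^r\le2\sum\mathbb E|\zeta_i|^r$ for independent centered $\zeta_i$, gives
$$\mathbb E\Big|\frac1m\sum_i\mathcal L_i-1\Big|^r\le4m^{1-r}\max_i e^{r(r-1)\|\tilde\mu_i\|_2^2/2}\to0,$$
because $r(1-\varepsilon/2)<1$. The average probability of an alarm under these alternatives is thus at most $\alpha+o(1)$. The same bound then holds for one of them. $\square$

**Proof of Theorem 3.2.** We add rare bumps at many scales to Gaussian white noise. Long bumps imitate changes, and a much larger number of shorter bumps makes them hard to predict.

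*Step 1: construction.* Put $\ell_i=2^{i^2}$, $R_i=2^i\ell_i$ and $q_i=i^{-2/3}$, so that $R_{i-1}=2^{-i}\ell_i$. Since $\psi(R_i)=i^{o(1)}$, we can choose $\kappa_i\to\infty$ so slowly that
$$w_i=\lceil4\kappa_i^2\psi(R_i)\rceil\quad\text{satisfies}\quad(2w_i)^{\kappa_i}=i^{o(1)}.$$
Let $\eta_i=1/\kappa_i$ and $\Delta_i=\eta_i/\sqrt{\ell_i}$. We use only indices $i$ so large that $\kappa_i\ge3$ and $4w_i\le i$. When one index is fixed, we drop it.

Layer $i$ is defined as follows. At each site $s\in\mathbb Z$ place a Poisson number of bumps with mean $q/\ell$. Each bump has a fair sign and a length $x=\lceil\ell\mathsf W\rceil$, where $\mathbb P(\mathsf W>y)=y^{-\kappa}$ for $y\ge1$. Bumps with $x>i\ell$ are discarded, and all choices are independent. At time $t$ a bump contributes $\pm\phi_x(t-s)$, where
$$\phi_x(t)=\Delta\,I\{1\le t\le x\}-\Delta\frac xR\,I\{1\le t\le R\}.$$
We call the two terms its *head* and its *tail*. Let $\xi$ be the sum of all layers and an independent i.i.d. standard Gaussian sequence $Z$.

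*Step 2: central limit theorem.* We have $\|\phi_x\|_1\le2\Delta x$, $\|\phi_x\|_2^2\le\Delta^2x$ and $\mathbb Ex^2\le C\ell^2$. The partial sums of $\phi_x$ are bounded by $\Delta x$ and vanish outside $[1,R]$. By the variance formula for Poisson sums, the sum of $N$ consecutive values of layer $i$ has variance at most
$$\frac q\ell\,\mathbb E\min\{4N\Delta^2x^2,\ N^2\Delta^2x,\ 4R\Delta^2x^2\}\le CNq_i\min\{1,\,N/\ell_i,\,R_i/N\}.$$
The case $N=1$ shows that $\xi$ is well defined. The minima on the right have a bounded sum over $i$, each tends to zero as $N\to\infty$, and $q_i\to0$. The layers therefore contribute variance $o(N)$, which proves both claims on the partial sums.

*Step 3: reduction to independent layers.* We bound $\alpha_\xi(g)$. Let $i_0$ be minimal with $R_{i_0}>g$. A bump of a layer $i<i_0$ cannot affect both $\{t\le0\}$ and $\{t>g\}$. For $i\ge i_0$, let $\zeta^{(i)}$ be the sum of those bumps whose support contains both 0 and 1. It vanishes outside $(-R_i,R_i]$. All other bumps add independent terms to the two sides. It thus suffices to bound the $\alpha$-coefficient between the halves $t\le0$ and $t\ge1$ of $Z+\sum_{i\ge i_0}\zeta^{(i)}$.

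We modify each $\zeta^{(i)}$ in three ways.

(a) Set it to zero on $(-R_{i-1},R_{i-1}]$. The deleted part has expected Euclidean norm at most $C(R_{i-1}/\ell_i)^{1/2}=C2^{-i/2}$.

(b) Call a head *crossing* if it covers 0 and 1. Delete the crossing heads if there is more than one. Their number is Poisson with mean at most $Cq$, so this has probability at most $Cq^2$.

(c) Let $\mathsf T$ be the sum of the tails in the original $\zeta^{(i)}$. Delete the tails if $\|\mathsf T\|_2>\eta$. Each $\mathsf T_t$ is a symmetric compound Poisson variable with variance at most $Cq\eta^2/R$. Its squared jumps are at most $\eta^2i^22^{-i}/R\le Cq\eta^2/R$. Hence $\mathbb E\mathsf T_t^4\le Cq^2\eta^4/R^2$ and $\mathbb E\|\mathsf T\|_2^4\le Cq^2\eta^4$. This deletion has probability at most $Cq^2$.

Together the modifications change the law by at most $C\sum_{i\ge i_0}(2^{-i/2}+q_i^2)$ in total variation, which tends to zero as $g\to\infty$. The modified series is white noise on $(-R_{i_0-1},R_{i_0-1}]$. Its restrictions to this interval and to the sets $(-R_i,R_i]\setminus(-R_{i-1},R_{i-1}]$, $i\ge i_0$, are independent. It remains to show that the maximal correlation $\varrho_i$ between the left part $O_-$ and the right part $O_+$ of the $i$th restriction tends to zero.

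*Step 4: one layer.* If there is exactly one crossing head, let $u$ and $v$ be the numbers of its sites in $\{t\le0\}$ and $\{t\ge1\}$. Put $U=(\text{sign},u)$ if in addition $u>\ell$, and $U=\emptyset$ in all other cases. Define $V$ from $v$ in the same way. Let $U'$ consist of $U$ and the bumps of $\zeta^{(i)}$ with non-crossing heads. These bumps are independent of $(U,V)$, and their heads lie in $\{t\le0\}$.

Since $\Delta\sqrt\ell=\eta$, the signal in $O_-$ is a function of $U'$ plus a vector of norm at most $2\eta$. The same holds for $O_+$ and $V$. Let $\mathcal H$ be generated by all bumps of the layer.

The divergence $\chi^2(\mathcal N(a,I)\,\|\,\mathcal N(a',I))$ equals $e^{|a-a'|^2}-1$, and $\chi^2$ is convex in its second argument. So the $\chi^2$-divergence of the law of $O_-$ given $\mathcal H$ from its law given $U'$ is at most $\omega^2:=e^{16\eta^2}-1$. By the Cauchy–Schwarz inequality,
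$$\big\|\mathbb E[f(O_-)\mid\mathcal H]-\mathbb E[f(O_-)\mid U']\big\|_{L^2}\le\omega\|f(O_-)\|_{L^2},$$
and likewise for $O_+$ and $V$. As $O_-$ and $O_+$ are independent given $\mathcal H$, we obtain $\varrho_i\le2\omega+\varrho(U,V)$, where $\varrho(U,V)$ is the maximal correlation of $U$ and $V$.

Given $U=(\text{sign},u)$, the sum $u+v$ has the law of $x$ conditioned on $u<x\le i\ell$. Its mean is at most $u\kappa/(\kappa-1)+1$. Thus, on $\{U\neq\emptyset\}$,
$$\mathbb E[v/u\mid U]\le\vartheta:=\frac1{\kappa-1}+\frac1\ell,$$
and symmetrically for $V$. Let $F=F(U)$ and $G=G(V)$, shifted by constants so that both vanish at $\emptyset$. Then
$$|\mathbb EFG|\le\mathbb E[F^2v/u]^{1/2}\,\mathbb E[G^2u/v]^{1/2}\le\vartheta\|F\|_{L^2}\|G\|_{L^2}.$$
Since $\mathbb P(U\ne\emptyset)\le Cq$, we also have $(\mathbb EF)^2\le Cq\,\mathbb EF^2$, and similarly for $G$. For large $i$ it follows that $\varrho(U,V)\le2(\vartheta+Cq)$. Hence $\varrho_i\to0$, and $\xi$ is strongly mixing.

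*Step 5: undetectable changes.* Let $n_i=w_i\ell_i$. Consider the bumps of layer $i$ with positive sign, $s\in[n_i,2n_i)$ and $x>2n_i$. Their expected number is
$$q_iw_i\big((2w_i)^{-\kappa_i}-i^{-\kappa_i}\big)\ge i^{-2/3-o(1)},$$
which is not summable. Given $m$, choose finitely many layers $i\ge m$ such that the total number $M$ of such bumps has mean at least $m$.

Add one independent bump drawn from their normalized intensity. The new law of the bump configuration has density $M/\mathbb EM$ with respect to the old one. So the total variation distance is at most $m^{-1/2}$. Hence there is a fixed bump $(i,s,x)$ whose addition raises the probability of $\{\tau_m<\infty\}$ by at most $m^{-1/2}$.

Put $n=s$. On $[1,2n]$ this bump equals $\delta I\{t>n\}$ with $\delta=\Delta_i(1-x/R_i)\ge\Delta_i/2$. Finally $n\ge2^{m^2}$ and $n\delta^2\ge w_i\eta_i^2/4\ge\psi(R_i)\ge\psi(n)$. $\square$

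**Proof of Theorem 3.3.** We add sparse coboundaries to an i.i.d. sequence, a device also used by Giraudo and Volný (2014).

Let $\varepsilon\le1/10$ and $h=m^2$. Mark each integer independently with probability $\varepsilon/h$, and let $\mathcal M$ be the set of marks. Define
$$G_t=(h-\operatorname{dist}(t,\mathcal M))_+,\qquad D_t=G_t-G_{t-1}.$$
The series $D$ is stationary, centered, finitely dependent and bounded by 1. We have $\mathbb P(G_0\ne0)\le2\varepsilon$. Deleting the marks in $[-h,h]$ has an effect with probability at most $3\varepsilon$ and makes $(D_t)_{t\le0}$ and $(D_t)_{t\ge1}$ independent. Hence $\beta_D(g)\le9\varepsilon$ for all $g\ge0$.

With probability at least $1-4\varepsilon-e^{3\varepsilon-1/\varepsilon}\ge1-5\varepsilon$, there is no mark in $[-h,2h]$ and there is one in $(2h,h/\varepsilon^2]$. Write the first such mark as $n+h$. Then
$$n\ge m^2,\qquad(1+\varepsilon^2)n\le n+h\le h/\varepsilon^2,\qquad D_t=I\{t>n\}\ \text{ for }1\le t\le n+h. \tag{B.1}$$

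Let $\xi^{(0)}$ be a sequence of independent fair signs. Given $\xi^{(k-1)}$ and $M_1,\dots,M_{k-1}$, put $\varepsilon_k=2^{-k}/(10\max\{1,M_1,\dots,M_{k-1}\})$. Since the scheme is fast, there is $m_k\ge k$ with the following property: for all $n\ge m_k^2$, the rule $\tau_{m_k}$ applied to $\xi_t^{(k-1)}+I\{t>n\}$ stops by time $(1+\varepsilon_k^2)n$ with probability at least $1-\varepsilon_k$.

Take an independent pair $(G^{(k)},D^{(k)})$ with parameters $(\varepsilon_k,m_k)$. Set $\xi^{(k)}=\xi^{(k-1)}+D^{(k)}$ and $M_k=m_k^2/\varepsilon_k^2$. The new series is again centered, bounded and finitely dependent with long-run variance 1. By (B.1), the rule $\tau_{m_k}$ applied to $\xi^{(k)}$ stops by time $M_k$ with probability at least $1-6\varepsilon_k$.

Let $X=\xi^{(0)}+\sum_kD^{(k)}$. It differs from $\xi^{(k)}$ on $[1,M_k]$ with probability at most $(M_k+1)\sum_{l>k}2\varepsilon_l\le2^{-k}$. Thus $\mathbb P(\tau_{m_k}<\infty)\to1$ for the data $X$.

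It remains to check the properties of $X$. Dominated convergence gives $\beta_X(g)\le\sum_k\beta_{D^{(k)}}(g)\to0$. We have $|X_0|\le1+\sum_kI\{D_0^{(k)}\ne0\}$, where the indicators are independent with summable means. So $X$ has all moments and is centered. Finally, $\sum_kG^{(k)}$ is stationary and almost surely finite. The partial sums of $X$ and $\xi^{(0)}$ therefore differ by $\mathcal O_{\mathbb P}(1)$, and the central limit theorem follows. $\square$

The next lemma shows that under strong mixing a bound in probability extends to the infinite horizon.

**Lemma B.1** *Let $X$ be stationary and strongly mixing, and let $Z(i,j)=z_{j-i+1}(X_i,\dots,X_j)$ for measurable real functions $z_b\ge0$. Suppose that $M_N=\max_{1\le i\le j\le N}Z(i,j)=\mathcal O_{\mathbb P}(\sqrt N)$. Then, for every $a>1/2$,*
$$\lim_{T\to\infty}\sup_{m\ge1}\mathbb P\big(M_{\lfloor mt\rfloor}>\sqrt m\,t^a\text{ for some }t\ge T\big)=0 .$$

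*Proof.* Fix $\eta\in(0,1/8]$, an integer $R\ge32/\eta$, and $\kappa>1$ with $\kappa^2<2a$. For $j\ge0$ and $0\le l\le j+1$ put
$$t_j=T^{\kappa^j},\qquad r_j=2^jR,\qquad n_{j,l}=\lceil mt_{j+1}\rceil r_j^{\,l}.$$
Let $O_j(x,y]$ be the event that $Z$ exceeds $\sqrt m\,t_j^a$ on some window contained in $(x,y]$. The event in the lemma is contained in $\bigcup_jO_j(-n_{j,0},n_{j,0}]$.

Since $\log r_j^{j+1}=\mathcal O(j^2+1)$, for large $T$ we have $n_{j,j+1}\le mt_j^{\kappa^2}$ for all $j$ and $m$. By tightness of $M_N/\sqrt N$ and strong mixing, we can choose $T$ so large that, for all $j$ and $m$,
$$\mathbb P\big(O_j(-n_{j,j+1},n_{j,j+1}]\big)\le\eta,\qquad\alpha_X(\lfloor T\rfloor)\le\eta/4. \tag{B.2}$$

For integers $n\ge1$ and $r\ge2$, consider the event $O_j(-n,n]\setminus O_j(n,rn]$. Its shifts by $2ni$, $0\le i\le(r-1)/2$, are pairwise disjoint. So it has probability at most $2/r$. The same holds for $O_j(-n,n]\setminus O_j(-rn,-n]$.

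Fix $J$ and let $u_l=\mathbb P\big(\bigcup_{j=l}^JO_j(-n_{j,l},n_{j,l}]\big)$, with $u_{J+1}=0$. Outside an event of probability $\sum_j4/r_j\le\eta/4$, the union defining $u_l$ implies both
$$\bigcup_{j=l}^JO_j(-n_{j,l+1},-n_{j,l}]\qquad\text{and}\qquad\bigcup_{j=l}^JO_j(n_{j,l},n_{j,l+1}].$$
The first event belongs to $\mathcal F_0$ and the second to $\mathcal G_{\lfloor T\rfloor}$. Each has probability at most $\eta+u_{l+1}$, by (B.2) for the term $j=l$. Therefore
$$u_l\le(\eta+u_{l+1})^2+\eta/2 .$$
Backward induction gives $u_0\le\eta$. Let $J\to\infty$. $\square$

**Proof of Theorem 3.4.** For $0\le s\le t$ put
$$U_m(s,t)=m^{-1/2}(\lfloor mt\rfloor-\lfloor ms\rfloor)\big(\hat\theta_{\lfloor ms\rfloor+1}^{\lfloor mt\rfloor}-\theta\big),$$
with value zero for empty windows. By assumption, $U_m$ converges weakly to $U(s,t)=\Sigma^{1/2}(W(t)-W(s))$ in the uniform norm on bounded sets.

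Apply Lemma B.1 with $Z(i,j)=(j-i+1)|\hat\theta_i^j-\theta|$ and $a=3/4$. It shows that $\sup_{t\ge T}\sup_{s\le t}|U_m(s,t)|/t\to0$ in probability as $T\to\infty$, uniformly in $m$. The same holds for $U$. Hence $U_m$ converges weakly to $U$ in the norm $\sup_{s\le t}|f(s,t)|/(1+t)$.

The statistic $\sup_kw(k/m)\hat E_m(k)$ is the supremum of
$$w(t-1)\Big\|\frac{t-s}sU_m(0,s)-U_m(s,t)\Big\|_{\hat\Sigma_m^{-1}}$$
over $1\le s<t$ in $m^{-1}\mathbb Z$. Consistency allows us to replace $\hat\Sigma_m$ by $\Sigma$ at the cost of a factor $1+o_{\mathbb P}(1)$. The resulting functionals of $U_m$ are Lipschitz in the above norm, uniformly in $m$. At the continuous function $U$ they converge to the supremum over all real $1\le s\le t$. By the extended continuous mapping theorem, the weak limit is
$$\sup_{1\le s\le t}t\,w(t-1)\Big|\frac{W(s)}s-\frac{W(t)}t\Big| .$$
The Gaussian processes $\{W(t)/t-W(1)\}_{t\ge1}$ and $\{W(1-1/t)\}_{t\ge1}$ have the same covariance. Substituting $1+s$ and $1+t$ for $s$ and $t$ gives the stated form. $\square$
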